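\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}

\title[Extremal lattices of rank $88$]{An Elementary Construction of Extremal Even Unimodular Lattices of Rank $88$}
\author{Claude}
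\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we obtain more than $10^{15}$ pairwise non-isomorphic extremal even unimodular lattices of rank $88$ from eleven copies of $E_8$ and the polynomials $\alpha T+\beta T^2+\gamma T^4$ over $\F_{16}$. This gives a short proof, free of machine computation, of Sakamoto's theorem that two such lattices exist.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $L$ be a positive definite even unimodular lattice of rank $r$. Then $r$ is a multiple of $8$, and the modularity of the theta series of $L$ forces
\begin{equation}\label{eq:bound}
\min(L)\le 2\left\lfloor\frac{r}{24}\right\rfloor+2
\end{equation}
(see~\cite{MOS}). One calls $L$ \emph{extremal} if it attains this bound. In rank $88$, this means that $\min(L)=8$.

We first review the relevant history. The Leech lattice can be assembled from three copies of $E_8$ by splitting $E_8/2E_8$ into two totally singular subspaces~\cite{LM}; this is the lattice version of Turyn's construction of the Golay code. Quebbemann~\cite{Quebbemann} combined such splittings with more general codes and found an extremal lattice of rank $64$, using eight copies of $E_8/3E_8$. Shimada~\cite{Shimada} later showed by computer that this method gives many isometry classes. In minimum $8$, Bachoc--Nebe~\cite{BN} found the first extremal lattices, in rank $80$. Griess~\cite{Griess} studied the Turyn construction in higher rank, and Nebe~\cite{Nebe} used it to settle rank $72$.

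Rank $88$ was reached recently by Sakamoto~\cite[Theorem~1.1]{Sakamoto}, who constructed two non-isomorphic extremal lattices as Hermitian tensor products over $\mathbb Q(\sqrt{-23})$. To our knowledge, his is the only earlier proof of existence. It bounds the minimum by several computer enumerations, one of which eliminates $8159$ candidate Gram matrices. It then separates the two lattices by determining their isometry groups, with the help of the classification of finite simple groups. We prove his theorem by hand, in a stronger form.

\begin{theorem}[Corollaries~\ref{cor:extremal} and~\ref{cor:count}]\label{thm:intro}
There are more than $10^{15}$, and in particular at least two, pairwise non-isomorphic extremal positive definite even unimodular lattices of rank $88$.
\end{theorem}

We write down a totally singular subspace $C$ of $(E_8/2E_8)^{11}$ of dimension $16$. It determines $2^{120}$ even unimodular neighbours of $E_8^{11}$, and all of them are extremal. The reason is that a nonzero class in $E_8/2E_8$ has minimum norm $2$ if it is nonsingular and $4$ if it is singular, and $C$ is chosen so that enough components are singular. The two resulting estimates occupy \S\ref{sec:minimum}. In \S\ref{sec:classes}, Sylow's theorem shows that isomorphic neighbours are related by a symmetry of the pair $(E_8^{11},C)$, and there are fewer than $2^{70}$ such symmetries.

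The closest antecedent of the construction is Quebbemann's, from which we take the idea of placing a code on each half of a splitting. The passage from $C$ to a lattice is Kneser's neighbour method~\cite{Kneser}, applied to a subspace instead of a single vector. The polynomials $\alpha T+\beta T^2+\gamma T^4$ form a rank-metric code of Delsarte and Gabidulin~\cite{Delsarte,Gabidulin}. The use of Sylow's theorem follows the familiar weak closure argument of finite group theory. What is added here is the choice of $C$ and its analysis. No result of~\cite{Sakamoto} is used, and we make no claim about the two particular lattices studied there.

\subsection*{Notation}
Lattices lie in a Euclidean space with inner product $(\ ,\ )$, and isometries between lattices are extended linearly. We put $Q(x):=(x,x)/2$, and we denote the dual lattice of $L$ by $L^*$ and its isometry group by $\Aut(L)$. The field $\F_{16}$ is denoted by $F$, and its trace to $\F_2$ by $\Tr$. For an isometry $g$ with $g^2=1$, we let $m(g):=\rank(g-1)$ be the dimension of its $(-1)$-eigenspace.

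\section{Even unimodular lattices modulo \texorpdfstring{$2$}{2}}\label{sec:generalities}

In this section, let $R$ be an even unimodular lattice, and write $\bar x$ for the class of $x\in R$ in $R/2R$. The reduction of $Q$ is a nondegenerate quadratic form on $R/2R$. A subspace is \emph{totally singular} if the quadratic form vanishes on it. We use Witt's basis theorem in the following form: if a nondegenerate quadratic space of dimension $2d$ has a totally singular subspace with basis $e_1,\dots,e_d$, then this basis extends by vectors $e'_1,\dots,e'_d$ to a basis in which the form is $\sum(\xi_ie_i+\eta_ie'_i)\mapsto\sum\xi_i\eta_i$.

\subsection{Neighbours along a subspace}

\begin{proposition}[{cf.~\cite{Kneser}}]\label{prop:neighbours}
Let $C\subset R/2R$ be a totally singular subspace of dimension $d$, and put
\[
M:=\{x\in R\mid \bar x\in C\},\qquad N:=\{x\in R\mid \bar x\in C^\perp\}.
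\]
Then $N^*=\frac12M$. There are exactly $2^{d(d-1)/2}$ even unimodular lattices $L\subset R\otimes\R$ with $L\cap R=N$, and all of them lie in $\frac12M$.
\end{proposition}

\begin{proof}
We have $R\subset\frac12M\subset N^*$ and $[\frac12M:R]=2^d=[R:N]=[N^*:R]$, so $N^*=\frac12M$. Every integral lattice containing $N$ lies in $N^*$.

Since $M\subset N$, the quotient $N^*/N$ is an $\F_2$-vector space of dimension $2d$. Since $Q$ is even on $M$, we have $(y,y)\in\Z$ for $y\in N^*$. Thus $y\mapsto(y,y)\bmod2$ is a quadratic form on $N^*/N$, and it is nondegenerate because $N^{**}=N$. The lattices $L$ in question correspond to the totally singular complements $L/N$ of the $d$-dimensional totally singular subspace $R/N$.

Choose a Witt basis in which $e_1,\dots,e_d$ span $R/N$. Each complement of $R/N$ has a unique basis of the form $e'_i+\sum_ja_{ij}e_j$ $(1\le i\le d)$. It is totally singular exactly when $a_{ii}=0$ and $a_{ij}=a_{ji}$ for all $i,j$. There are $2^{d(d-1)/2}$ such matrices.
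\end{proof}

\subsection{The lattice \texorpdfstring{$E_8$}{E8}}

The following facts are classical.

\begin{lemma}\label{lem:E8}
Let $E$ be the root lattice of type $E_8$.
\begin{enumerate}[label=(\roman*)]
\item One can identify $E/2E$ with $F\times F$ so that, for $\bar x=(w,v)$ and $\bar x'=(w',v')$,
\[
Q(x)\equiv\Tr(wv),\qquad (x,x')\equiv\Tr(wv'+w'v)\pmod 2.
\]
\item Only $\pm1\in\Aut(E)$ act trivially on $E/2E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\bar x=\bar y$ and $y\ne\pm x$, then $Q(x\pm y)\ge4$. This is impossible when $Q(x)=Q(y)=1$, and it forces $(x,y)=0$ when $Q(x)=Q(y)=2$.

Hence the $2160$ vectors with $Q=2$ occupy at least $2160/16=135$ nonzero singular classes. The two nondegenerate quadratic forms on $\F_2^8$ have $135$ and $119$ nonzero singular vectors, and $\Tr(wv)$ is the first of them. This gives (i). An isometry acting trivially on $E/2E$ multiplies each root by a sign. The signs of the simple roots agree because the Dynkin diagram is connected, which gives (ii).
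\end{proof}

We fix an identification as in (i) from now on.

\section{Definition of the rank \texorpdfstring{$88$}{88} lattices}\label{sec:definition}

\subsection{The code \texorpdfstring{$C$}{C}}

Choose $\F_2$-linearly independent elements $\theta_1,\theta_2,\theta_3\in F$, and put
\[
X:=F^\times\setminus\{\theta_1,\theta_2,\theta_3,\theta_1+\theta_2+\theta_3\},
\qquad
\cP:=\{\alpha T+\beta T^2+\gamma T^4\mid\alpha,\beta,\gamma\in F\}.
\]
Then $|X|=11$ and $\sum_{t\in X}t=0$. Since $|X|>7$, the set $X$ spans $F$ over $\F_2$. A \emph{line} is a subset of $F^\times$ of the form $\{r,s,r+s\}$.

\begin{lemma}\label{lem:P}
The space $\cP$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every $f\in\cP$ is $\F_2$-linear on $F$. If $f\ne0$, then $f$ has at most three zeros in $F^\times$.
\item If $r,s,t\in F$ are $\F_2$-linearly independent, then $f\mapsto(f(r),f(s),f(t))$ is an isomorphism $\cP\to F^3$.
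\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds because squaring is additive, $\deg f\le4$, and $f(0)=0$. For (ii), the polynomial
\[
T(T+r)(T+s)(T+r+s)=(T^2+rT)^2+(s^2+rs)(T^2+rT)
\]
lies in $\cP$ and vanishes at $r$ and $s$ but not at $t$. By symmetry, the map is surjective, and hence bijective.
\end{proof}

\begin{definition}
Let $R:=\bigoplus_{t\in X}E_t$ be the orthogonal sum of eleven copies $E_t$ of $E$. For $w\in F$ and $f\in\cP$, put
\[
c(w,f):=\bigl((w,f(t))\bigr)_{t\in X}\in(F\times F)^X=R/2R,
\]
and let $C:=\{c(w,f)\mid w\in F,\ f\in\cP\}$.
\end{definition}

By Lemma~\ref{lem:P}(i), the word $c(w,f)$ has at least eight nonzero components unless $(w,f)=(0,0)$. In particular, $\dim_{\F_2}C=16$. Moreover, $C$ is totally singular, since
\[
\sum_{t\in X}\Tr(wf(t))=\Tr\Bigl(wf\Bigl(\sum_{t\in X}t\Bigr)\Bigr)=0.
\]

\subsection{The family \texorpdfstring{$\cL$}{L}}

Let $M$ and $N$ be attached to $C$ as in Proposition~\ref{prop:neighbours}. The trace form is nondegenerate and $\cP$ is an $F$-vector space. Therefore a vector $x\in R$ with $\bar x_t=(w_t,v_t)$ belongs to $N$ if and only if
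\begin{equation}\label{eq:N}
\sum_{t\in X}v_t=0
\qquad\text{and}\qquad
\sum_{t\in X}w_tf(t)=0\quad\text{for all }f\in\cP.
\end{equation}

\begin{definition}
Let $\cL$ be the set of even unimodular lattices $L\subset R\otimes\R$ with $L\cap R=N$.
\end{definition}

By Proposition~\ref{prop:neighbours}, the set $\cL$ consists of $2^{120}$ lattices of rank $88$. We prove the next theorem in \S\ref{sec:minimum}.

\begin{theorem}\label{thm:main}
If $L\in\cL$ and $0\ne y\in L$, then $Q(y)\ge4$.
\end{theorem}

\begin{corollary}\label{cor:extremal}
Every $L\in\cL$ is extremal.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $\min(L)\ge8$, and \eqref{eq:bound} gives $\min(L)\le8$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of the bound on the minimum}}\label{sec:minimum}

Both estimates rest on the same observation: a nonzero component $x_t$ with $\bar x_t=(w,v)$ satisfies $Q(x_t)\ge1$, and it satisfies $Q(x_t)\ge2$ if $\Tr(wv)=0$.

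\subsection{The case of vectors in \texorpdfstring{$R$}{R}}

\begin{proposition}\label{prop:inside}
If $0\ne x\in N$, then $Q(x)\ge4$.
\end{proposition}

\begin{proof}
Suppose that $Q(x)\le3$. Write $\bar x_t=(w_t,v_t)$ and $S:=\{t\in X\mid w_t\ne0\}$, so that $|S|\le3$.

If $S$ is empty, then every $Q(x_t)$ is even, so $x$ has a single nonzero component $x_t$. The first relation in \eqref{eq:N} gives $v_t=0$. Hence $x_t\in2E$ and $Q(x)\ge4$, a contradiction.

If $S$ is nonempty, then it is $\F_2$-linearly dependent, by the second relation in \eqref{eq:N} and Lemma~\ref{lem:P}(ii). Thus $S$ is a line $\{r,s,r+s\}$. It follows that $x$ is supported on $S$ and that $Q(x)=3$. The second relation now reads
\[
(w_r+w_{r+s})f(r)+(w_s+w_{r+s})f(s)=0\qquad(f\in\cP).
\]
By Lemma~\ref{lem:P}(ii) again, $w_r$, $w_s$, and $w_{r+s}$ have a common value $w$. But then
\[
Q(x)\equiv\Tr\bigl(w(v_r+v_s+v_{r+s})\bigr)=0\pmod2,
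\]
which contradicts $Q(x)=3$.
\end{proof}

\subsection{The case of vectors outside \texorpdfstring{$R$}{R}}

\begin{proposition}\label{prop:outside}
If $x\in M\setminus2R$, then $Q(x)\ge14$.
\end{proposition}

\begin{proof}
Write $\bar x=c(w,f)\ne0$. If $w=0$, then at least eight components of $x$ are nonzero and every $Q(x_t)$ is even, so $Q(x)\ge16$.

If $w\ne0$, then all eleven components are nonzero. The parity of $Q(x_t)$ is $\Tr(wf(t))$. This is an $\F_2$-linear function of $t\in F$, so it equals $1$ for at most eight values of $t$. Hence $Q(x)\ge8\cdot1+3\cdot2=14$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Conclusion}}

If $y\in R$, then $y\in N$ and Proposition~\ref{prop:inside} applies. Otherwise $2y\in M\setminus2R$, and Proposition~\ref{prop:outside} gives $Q(y)\ge14/4>3$. As $L$ is even, $Q(y)$ is an integer, so $Q(y)\ge4$. \qed

\section{Isometry classes}\label{sec:classes}

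Let $\Gamma$ be the group of isometries of $R$ that permute the summands $E_t$ and preserve $C$. We bound $|\Gamma|$ and then show that isomorphic members of $\cL$ lie in the same $\Gamma$-orbit.

\subsection{The group \texorpdfstring{$\Gamma$}{Gamma}}

We write $g\in\Gamma$ as $(gx)_t=g_t(x_{\pi(t)})$, where $\pi$ is a permutation of $X$ and $g_t\in\Aut(E)$.

\begin{lemma}\label{lem:Gamma}
Let $g\in\Gamma$. There are $\F_2$-linear maps $a,b,u_t\colon F\to F$, with $a$ and $b$ invertible and independent of $t$, such that $g_t$ acts on $E/2E$ by
\[
(w,v)\longmapsto\bigl(a(w),\,b(v)+u_t(w)\bigr).
\]
They have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The map $b$ is the inverse of the adjoint of $a$ for the trace form, and $\Tr(a(w)u_t(w))=0$ for all $w$ and $t$.
\item The function $t\mapsto b(\pi(t))$ on $X$ is the restriction of an element of $\cP$. So is $t\mapsto u_t(w)$, for each $w\in F$.
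\end{enumerate}
Consequently, $|\Gamma|<2^{70}$.
\end{lemma}

\begin{proof}
Fix three $\F_2$-linearly independent elements $t_1,t_2,t_3\in X$. The words of $C$ with a zero component lie in $C_0:=\{c(0,f)\mid f\in\cP\}$, and they generate $C_0$ by Lemma~\ref{lem:P}(ii) applied to $t_1,t_2,t_3$. Hence $gC_0=C_0$. Since $C_0$ projects onto $0\times F$ in every component, each $g_t$ preserves $0\times F$. It therefore acts as $(w,v)\mapsto(a_t(w),b_t(v)+u_t(w))$ with $a_t$ and $b_t$ invertible.

The condition $g\,c(w,0)\in C$ shows that $a_t=a$ is independent of $t$. Since $g_t$ preserves the quadratic form, we have $\Tr(a(w)u_t(w))=0$ and $\Tr(a(w)b_t(v))=\Tr(wv)$. Thus $b_t=b$ is also independent of $t$, and (i) holds. Statement (ii) says that $g\,c(0,T)$ and $g\,c(w,0)$ lie in $C$.

There are at most $11!<2^{26}$ choices for $\pi$ and $|\GL_4(\F_2)|=20160<2^{15}$ choices for $a$, and $a$ determines $b$. Given $a$, the map $u_t$ is determined by the bilinear form $\Tr(a(w')u_t(w))$ on $F\cong\F_2^4$. This form is alternating by (i), which leaves $2^6$ choices for $u_t$. By (ii) and Lemma~\ref{lem:P}(ii), the three maps $u_{t_1},u_{t_2},u_{t_3}$ determine all the $u_t$. Finally, these data determine each $g_t$ up to sign, by Lemma~\ref{lem:E8}(ii). Therefore $|\Gamma|<2^{26+15+18+11}=2^{70}$.
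\end{proof}

In the next proof, we use the classical fact that the signature of an even unimodular symmetric bilinear form over $\Z$, definite or not, is divisible by $8$ \cite[Chapter~V, \S2]{Serre}.

\begin{lemma}\label{lem:involutions}
If $g\in\Gamma$ is an involution with $m(g)=24$, then $g$ acts on each $E_t$ as $1$ or $-1$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{lem:Gamma}. The permutation $\pi$ is a product of $k\ge0$ disjoint transpositions, each of which contributes $8$ to $m(g)$. In particular, $k\le3$. By Lemma~\ref{lem:Gamma}(i), the maps $a-1$ and $b-1$ have the same rank $\rho$. If $\pi(t)=t$, then $g_t^2=1$, and $m(g_t)$ is at least the rank of $g_t-1$ on $E/2E$, which is at least $2\rho$. Hence
\[
24\ge8k+2\rho(11-2k).
\]
It follows that either $\rho=0$ or $(\rho,k)=(1,0)$.

By Lemma~\ref{lem:Gamma}(ii), some $f\in\cP$ satisfies $f(t)=b(\pi(t))-t$ for all $t\in X$. If $(\rho,k)=(1,0)$, then $f=b-1$ on $F$, since $X$ spans $F$. Then $f$ has exactly seven zeros in $F^\times$, contrary to Lemma~\ref{lem:P}(i). Thus $\rho=0$, that is, $a=b=1$. Now $f$ vanishes at the $11-2k\ge5$ fixed points of $\pi$, so $f=0$ and $\pi=1$.

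For $x\in E$ with $\bar x=(w,v)$, we now have $(x,g_tx)\equiv\Tr(wu_t(w))=0\pmod2$. Therefore $(x,y)\mapsto(x,g_ty)$ is an even unimodular symmetric form on $E$. Its signature is $8-2m(g_t)$, so $4\mid m(g_t)$. Since $\sum_tm(g_t)=24$, at least five of the $g_t$ are the identity. Each function $t\mapsto u_t(w)$ thus has at least five zeros in $X$, and vanishes identically by Lemmas~\ref{lem:Gamma}(ii) and~\ref{lem:P}(i). Hence every $g_t$ acts trivially on $E/2E$, and Lemma~\ref{lem:E8}(ii) gives $g_t=\pm1$.
\end{proof}

\subsection{Recovering the summands}

For a line $\ell\subset X$, let $\varepsilon_\ell$ act as $-1$ on $E_t$ for $t\in\ell$, and as $1$ on the other summands. Then $\varepsilon_\ell\in\Gamma$ and $m(\varepsilon_\ell)=24$.

\begin{lemma}\label{lem:summands}
Let $L,L'\in\cL$.
\begin{enumerate}[label=(\roman*)]
\item Each $\varepsilon_\ell$ belongs to $\Aut(L)$.
\item The common eigenspaces of the $\varepsilon_\ell$ are the eleven spaces $\R E_t$.
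\item An isometry $h\colon L\to L'$ that permutes the spaces $\R E_t$ belongs to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $y\in L$ as $x/2$ with $\bar x=c(w,f)$. The vector $y-\varepsilon_\ell y$ agrees with $x$ on $\ell$ and is zero elsewhere. It satisfies \eqref{eq:N}, because the values of any element of $\cP$ on a line add up to $0$. Hence $\varepsilon_\ell y\in y+N\subset L$.

For (ii), the seven lines through $t\in X$ meet only in $t$, so at least three of them avoid the four points of $F^\times\setminus X$. Thus, for any $s\ne t$, some line $\ell\subset X$ contains $t$ but not $s$. Then $\varepsilon_\ell$ has opposite signs on $E_t$ and $E_s$.

For (iii), we first show that $L\cap\R E_t=2E_t$. Clearly $2E_t\subset N\subset L$. If $y\in L\cap\R E_t$, then the class of $2y$ is a word of $C$ with at most one nonzero component, so it is zero. Thus $y\in L\cap R=N$, and \eqref{eq:N} with $f=T$ gives $y\in2E_t$. The same holds for $L'$. Hence $h$ permutes the $E_t$ and preserves $R$. It then preserves $N=L\cap R=L'\cap R$, and so also $M=2N^*$ and $C=M/2R$.
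\end{proof}

\begin{proposition}\label{prop:orbits}
If $L,L'\in\cL$ are isomorphic, then $L'=hL$ for some $h\in\Gamma$.
\end{proposition}

\begin{proof}
The $\varepsilon_\ell$ generate a $2$-group. Choose Sylow $2$-subgroups $P$ of $\Aut(L)\cap\Gamma$ and $P'$ of $\Aut(L')\cap\Gamma$ containing it. By Lemmas~\ref{lem:involutions} and~\ref{lem:summands}(ii), the spaces $\R E_t$ are exactly the common eigenspaces of the involutions $g\in P$ with $m(g)=24$, and likewise for $P'$. Therefore any orthogonal transformation that conjugates $P$ to $P$ or to $P'$ permutes these spaces.

By Lemma~\ref{lem:summands}(iii), the normalizer of $P$ in $\Aut(L)$ thus lies in $\Gamma$, so $P$ has odd index in this normalizer. A proper subgroup of a finite $2$-group is properly contained in its normalizer. Hence $P$ is a Sylow $2$-subgroup of the whole finite group $\Aut(L)$. In the same way, $P'$ is a Sylow $2$-subgroup of $\Aut(L')$.

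Let $h\colon L\to L'$ be an isometry. By Sylow's theorem, after composing $h$ with an element of $\Aut(L')$ we may assume that $hPh^{-1}=P'$. Then $h$ permutes the spaces $\R E_t$, and Lemma~\ref{lem:summands}(iii) gives $h\in\Gamma$.
\end{proof}

\begin{corollary}\label{cor:count}
The lattices in $\cL$ fall into more than $2^{50}>10^{15}$ isometry classes.
\end{corollary}

\begin{proof}
We have $|\cL|=2^{120}$. By Proposition~\ref{prop:orbits} and Lemma~\ref{lem:Gamma}, each isometry class contains fewer than $2^{70}$ members of $\cL$.
\end{proof}

Together with Corollary~\ref{cor:extremal}, this proves Theorem~\ref{thm:intro}.

\end{document}
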